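\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\def\seq{\subseteq}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\tp{\operatorname{tp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\de}{\doteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem \ref{thm:dense}}
\newtheorem*{thmB}{Theorem \ref{thm:char}}
\newtheorem*{thmC}{Theorem \ref{thm:poly}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\title[Stable expansions of $(\Z,+)$ by monoids of infinite rank]{Stable expansions of the group of integers by multiplicative monoids of infinite rank}
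\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant proved that $(\Z,+,A)$ is superstable of $U$-rank $\omega$ whenever $A$ is an infinite subset of a finitely generated multiplicative submonoid of $\Z^+$. We extend this to certain monoids of infinite rank, which have $x^{1/(\log\log x)^{1+o(1)}}$ elements below $x$ rather than $(\log x)^{O(1)}$. We also prove that the Mann property is necessary, as well as sufficient, for a monoid to satisfy Conant's conclusion. Finally, we show that a monoid $\Gamma$ for which $(\Z,+,\Gamma)$ is stable has only $x^{o(1)}$ elements below $x$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a predicate is added to a well understood structure, the survival of good model theoretic behavior often depends on a Diophantine property of that predicate. For multiplicative subgroups of fields, van den Dries and G\"unayd{\i}n \cite{vdDG} isolated the \emph{Mann property}, which says that each linear equation has only finitely many non-degenerate solutions in the group, up to scaling. Subgroups of $\C^*$ of finite rank have this property, and so they can be added to the complex field without destroying stability.

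This article concerns the same phenomenon for the group $\cZ=(\Z,+)$. We write $\cZ(A)$ for $(\Z,+,A)$, and \emph{monoid} always means multiplicative submonoid of $\Z^+$. Palac\'in and Sklinos \cite{PaSk} and Poizat \cite{Po} showed that $\cZ(q^\N)$ is superstable for every $q\geq 2$; stability also follows from earlier work of Moosa and Scanlon \cite{MoSc}. Conant \cite[Theorem 3.1]{CoMS} then proved that if $A$ is any infinite subset of a finitely generated monoid, then $\cZ(A)$ is superstable of $U$-rank $\omega$.

That theorem has since been developed in several directions. Lambotte and Point \cite[Section 3 of the preprint]{LaPo} obtain superstability of $\cZ(\Gamma)$ from the Mann property for $\Gamma$. Conant and Laskowski \cite{CoLa} prove it for any set whose induced structure is mutually algebraic, and apply this to subsets of multiplicative groups of finite rank. Conant, d'Elb\'ee, Halevi, Jimenez, and Rideau-Kikuchi \cite{CDHJR} show that all subsets of such a set can be named at once, and Hieronymi, Reitmeir, and Wang \cite{HRW} prove that $(\Z,+,(q^\N)_{q\geq 2})$ is superstable. Expansions of larger $U$-rank, of a non-multiplicative nature, are constructed in \cite{CDHJR} and by Gioiello \cite{Gi}.

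To our knowledge, every monoid to which these results have been applied has \emph{finite rank}, meaning that only finitely many primes divide its elements. Such a monoid lies in a finitely generated one, and has $(\log x)^{O(1)}$ elements below $x$. Our first result goes beyond both restrictions.

\begin{thmA}
Let $\eta\colon\Z^+\to\R^+$ be any function tending to $0$. There is a monoid $\Gamma$, freely generated by infinitely many pairwise coprime integers, with the following properties.
\begin{enumerate}[$(a)$]
\item $|\Gamma\cap[1,x]|\geq x^{\eta(x)/\log\log x}$ for all sufficiently large $x$.
\item If $\Delta$ is a finitely generated monoid and $A\seq\Delta\Gamma$ is infinite, then $\cZ(A)$ is superstable of $U$-rank $\omega$.
\item The expansion of $\cZ$ by all of the sets in $(b)$ at once, as both $\Delta$ and $A$ vary, is superstable of $U$-rank $\omega$.
\end{enumerate}
\end{thmA}

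Conant's theorem is the case $A\seq\Delta$ of part $(b)$. We also determine the $U$-ranks asked for in \cite[Question 3.18]{CoMS} (see Corollary \ref{cor:question}).

No growth condition on the generators can replace finite generation (see Example \ref{ex:fermat}). Our second result identifies the exact hypothesis, and shows that there is no intermediate behavior.

\begin{thmB}
For a monoid $\Gamma\neq\{1\}$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\Gamma$ has the Mann property.
\item $\cZ(A)$ is superstable of $U$-rank $\omega$ for every infinite $A\seq\Gamma$.
\item $\cZ(A)$ is stable for every $A\seq\Gamma$.
\item There is no $A\seq\Gamma$ such that $\cZ(A)$ has both the strict order property and $\mathrm{TP}_2$.
\end{enumerate}
\end{thmB}

The implication $(i)\Rightarrow(ii)$ is essentially contained in \cite{LaPo} and \cite{CoLa}. What is new is the converse: if the Mann property fails, then a single subset of $\Gamma$ defines the disjoint union of all finite bipartite graphs.

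Our last result shows that the exponent in Theorem \ref{thm:dense}$(a)$ must tend to $0$, even if one asks only for stability, and only for the monoid itself.

\begin{thmC}
If $\Gamma$ is a monoid and $\cZ(\Gamma)$ is stable, then $|\Gamma\cap[1,x]|=x^{o(1)}$.
\end{thmC}

For the monoid of $k$th powers, instability follows from Waring's problem, as noted in \cite{CoMS}. Theorem \ref{thm:poly} rests on a weak substitute for Waring's problem that holds in every monoid of polynomial growth (Proposition \ref{prop:AP}). A gap remains between the exponents $\eta(x)/\log\log x$ and $o(1)$, and our examples are random rather than explicit.

Section \ref{sec:mann} derives superstability from the Mann property, in a form that allows infinitely many predicates. Section \ref{sec:dense} proves Theorem \ref{thm:dense} by a first moment argument. As in \cite{CoMS}, the Diophantine input is the theorem of Evertse, Schlickewei, and Schmidt \cite{ESS}, but here it is essential that their bound is only exponential in the rank. Theorems \ref{thm:char} and \ref{thm:poly} are proved in Sections \ref{sec:converse} and \ref{sec:poly}.

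\section{The Mann property and stability}\label{sec:mann}

This section contains the model theory needed for the positive results. Our reference for stability is \cite{Pi}. The $U$-rank of a structure is the supremum of the $U$-ranks of $1$-types in its theory.

\begin{notation}
Let $[n]=\{1,\ldots,n\}$. Following \cite{CoMS}, we write $z_1+\ldots+z_k\de 0$ if the sum is $0$ and no proper nonempty subsum is $0$. For $A\seq\Z$, let $\Sigma_h(A)$ be the set of sums of at most $h$ elements of $A$, with repetition allowed. If $\cA$ is a family of subsets of $\Z$, then $\cZ(\cA)$ is the expansion of $\cZ$ by a predicate for each member of $\cA$.
\end{notation}

\begin{definition}
A set $A\seq\Q^*$ has the \textbf{Mann property} if, for all $k\geq 2$ and all nonzero integers $c_1,\ldots,c_k$, the equation
\begin{equation}\label{eq:main}
c_1x_1+\ldots+c_kx_k\de 0
\end{equation}
has only finitely many solutions in $A^k$ up to multiplication by a scalar. A solution is \textbf{normalized} if $x_1=1$.
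\end{definition}

The Mann property passes to subsets. By clearing denominators, a monoid has it if and only if its group of fractions does.

\begin{theorem}\label{thm:mann}
Let $\cA$ be a family of subsets of $\Z\setminus\{0\}$, at least one of which is infinite. If every finite union of members of $\cA$ has the Mann property, then $\cZ(\cA)$ is superstable of $U$-rank $\omega$.
\end{theorem}

For a single predicate this can be deduced from \cite[Theorem 3.21]{CoLa}. When $\bigcup\cA$ has the Mann property, superstability can be deduced from \cite[Section 1.3]{CDHJR}. Since neither superstability nor $U$-rank can be checked on finite reducts, we give a direct proof of the general statement.

We may assume that $\cA$ is closed under finite unions and that $1$ is named by a constant. Let $T$ be the resulting theory and let $G$ be a monster model of $T$. Write $A^*$ for the interpretation of $A\in\cA$, and set $D=\bigcup_{A\in\cA}A^*$. The group $G$ is torsion-free, so we view it inside the vector space $V=G\otimes\Q$. The subgroup $G^0=\bigcap_{n\geq 1}nG$ is a subspace of $V$, and the coset $a+G^0$ is determined by $\tp(a)$. For a small model $M\prec G$ we have $\Q M\cap G=M$. Let $W_M$ be the subspace spanned by $M\cup D$.

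\begin{lemma}\label{lem:lines}
Let $M\prec G$.
\begin{enumerate}[$(a)$]
\item Pairwise non-proportional elements of $D$ are linearly independent.
\item Pairwise non-proportional elements of $D\setminus M$ are linearly independent over $\Q M$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ A minimal counterexample $a_1,\ldots,a_k$ lies in some $A^*$ and solves an equation of the form \eqref{eq:main}. By the Mann property, every solution of this equation in $A$ satisfies one of finitely many equations $ux_1=vx_2$ with $u,v\in\Z\setminus\{0\}$. This is a first-order statement, so $a_1$ and $a_2$ are proportional, a contradiction.

$(b)$ Otherwise $\sum_i c_ia_i\in M$ for some nonzero integers $c_i$ and pairwise non-proportional $a_i\in A^*\setminus M$. As $M\prec G$, there are $b_i\in A^*\cap M$ with $\sum_i c_ia_i=\sum_i c_ib_i$. No $b_j$ is proportional to any $a_i$, so this contradicts $(a)$.
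\end{proof}

\begin{lemma}\label{lem:types}
Let $M\prec G$ and $a,b\in G$, with $\tp(a)=\tp(b)$. If $a,b\notin W_M$, or if $a,b\in D\setminus M$, then $\tp(a/M)=\tp(b/M)$.
\end{lemma}
\begin{proof}
Note that $b-a\in G^0$. Given a linear map $f\colon V\to\Q$ with $f(a)=1$ and $f(b)\neq 0$, define
\[
\sigma(z)=z+f(z)(b-a).
\]
The inverse of $\sigma$ is $z\mapsto z-\frac{f(z)}{f(b)}(b-a)$. Both maps send $G$ into $G$, because $\Q(b-a)\seq G$. So $\sigma$ restricts to a group automorphism of $G$, which sends $a$ to $b$ and fixes $G\cap\ker f$ pointwise.

If $a,b\notin W_M$, choose $f$ vanishing on $W_M$. Then $\sigma$ fixes $M\cup D$ pointwise, and so it is an automorphism of the whole structure over $M$.

Suppose next that $a,b\in D\setminus M$ are not proportional. By Lemma \ref{lem:lines}$(b)$, we can choose $f$ vanishing on $M$ and on $D\setminus(\Q a\cup\Q b)$, with $f(a)=1$ and $f(b)=-1$. Then $\sigma$ interchanges $\lambda a$ and $\lambda b$ for every $\lambda\in\Q$, and fixes all other elements of $D$. Since $\tp(a)=\tp(b)$, we have $\lambda a\in A^*$ if and only if $\lambda b\in A^*$. So $\sigma$ is again an automorphism over $M$.

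Finally, suppose $a,b\in D\setminus M$ are proportional. The type $\tp(a)$ is not algebraic, so it has a realization $c\notin M\cup\Q a$. Apply the previous case to $a,c$ and to $c,b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mann}]
Let $|M|=\kappa\geq 2^{|T|}$. By Lemma \ref{lem:types}, elements of $D$ realize at most $\kappa$ types over any model of size $\kappa$. So there is a chain $M=M_0\prec M_1\prec\ldots$ of models of size $\kappa$ in which $M_{n+1}$ realizes all types over $M_n$ of elements of $D$. The type over $M$ of any finite tuple from $D$ is then realized in $\bigcup_nM_n$, and hence so is the type of any element of $G\cap W_M$. By Lemma \ref{lem:types}, there are at most $2^{|T|}$ other $1$-types over $M$. So $T$ is $\kappa$-stable for all $\kappa\geq 2^{|T|}$, and thus superstable.

Now let $M$ be any small model. If $a\in D\setminus M$, then Lemma \ref{lem:types} shows that $\tp(a/M)$ has a unique non-algebraic extension to each larger model. So $U(a/M)=1$. By Lascar's inequalities, every element of $G\cap W_M$ has finite rank over $M$.

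Suppose $p\in S_1(M)$ and $U(p)>\omega$. Then, over some model $N\succ M$, the type $p$ has a forking extension of infinite rank. This extension and the nonforking one are distinct, and both are realized outside $W_N$. This contradicts Lemma \ref{lem:types}. So the $U$-rank of $T$ is at most $\omega$.

For the lower bound, fix an infinite $A\in\cA$. Choose $a_1,\ldots,a_n\in A^*\setminus M$ independent over $M$, and let $s=\sum_i a_i$. The $a_i$ are pairwise non-proportional. If also $s=a_1'+\ldots+a_n'$ with $a_j'\in A^*$, then Lemma \ref{lem:lines}$(a)$ forces each line $\Q a_i$ to contain some $a_j'$. It therefore contains exactly one, which must equal $a_i$. Thus $s$ is interalgebraic with $(a_1,\ldots,a_n)$, and $U(s/M)=n$.
\end{proof}

\section{Monoids of infinite rank}\label{sec:dense}

In this section we prove our extension of Conant's theorem.

\begin{theorem}\label{thm:dense}
Let $\eta\colon\Z^+\to\R^+$ be any function tending to $0$. There is a monoid $\Gamma$, freely generated by infinitely many pairwise coprime integers, with the following properties.
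\begin{enumerate}[$(a)$]
\item $|\Gamma\cap[x]|\geq x^{\eta(x)/\log\log x}$ for all sufficiently large $x$.
\item If $\Delta$ is a finitely generated monoid and $A\seq\Delta\Gamma$ is infinite, then $\cZ(A)$ is superstable of $U$-rank $\omega$.
\item The expansion of $\cZ$ by all of the sets in $(b)$ at once, as both $\Delta$ and $A$ vary, is superstable of $U$-rank $\omega$.
\end{enumerate}
\end{theorem}

The obstacle is that there is no known bound on the size of the solutions to \eqref{eq:main} in a finitely generated group. We will use only a bound on their number. Each generator of $\Gamma$ will be chosen at random from a group of small rank, and there will be more candidates for it than there are solutions to avoid.

\subsection{Random monoids have the Mann property}

The following is \cite[Theorem 1.1]{ESS}.

\begin{fact}\label{fact:ESS}
Let $H$ be a subgroup of $(\C^*)^n$ of finite rank $r$, and let $a_1,\ldots,a_n\in\C^*$. The equation $a_1x_1+\ldots+a_nx_n=1$ has at most $\exp((6n)^{3n}(r+1))$ solutions in $H$ for which no nonempty subsum of the left side vanishes.
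\end{fact}

Taking $n=k-1$ and $r=(k-1)|S|$, we obtain the form that we need.

\begin{corollary}\label{cor:ESS}
For each $k\geq 2$ there is $C_k\geq 1$ such that, for any finite set $S$ of primes, an equation \eqref{eq:main} has at most $C_k^{|S|+1}$ normalized solutions in the subgroup of $\Q^*$ generated by $S$.
\end{corollary}

Let $v_p$ denote the $p$-adic valuation.

\begin{proposition}\label{prop:random}
Let $P_1,P_2,\ldots$ be pairwise disjoint sets of primes with $|P_i|=s_i+1$, where $1\leq s_i<\infty$, and fix $\pi_i\in P_i$. Let $L_1,L_2,\ldots$ be positive integers such that
\begin{equation}\label{eq:sum}
\sum_{i\geq 1}(C/L_i)^{s_i}<\infty\quad\text{for every }C>0.
\end{equation}
Independently for all $i$ and all $p\in P_i\setminus\{\pi_i\}$, choose $e_p\in[L_i]$ uniformly at random. Let $\Gamma$ be the monoid generated by the integers
\[
q_i=\pi_i\prod_{p\in P_i\setminus\{\pi_i\}}p^{e_p}.
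\]
Then, almost surely, $\Delta\Gamma$ has the Mann property for every finitely generated monoid $\Delta$.
\end{proposition}
\begin{proof}
Fix an equation \eqref{eq:main} and a finite set $S$ of primes. Let $H$ be the random group generated by $S$ and all of the $q_i$. There are only countably many choices of the equation and of $S$, so it is enough to show that the expected number of normalized solutions in $H^k$ is finite. Enlarging $S$, we may assume that each $P_i$ is contained in $S$ or disjoint from $S$. Let $J=\{i:P_i\cap S=\emptyset\}$.

Let $\Omega$ be the set of normalized solutions in the group generated by $S\cup\bigcup_iP_i$. This set is countable, is not random, and contains all normalized solutions in $H^k$. For $\bar x\in\Omega$, define the finite set
\[
I(\bar x)=\{i\in J: v_p(x_j)\neq 0\text{ for some $p\in P_i$ and $j\in[k]$}\}.
\]
For each $i\in I(\bar x)$, fix an index $j=j(i)$ witnessing this. If $\bar x\in H^k$, then the part of $x_j$ supported on $P_i$ is a power $q_i^m$ with $m\neq 0$. Hence $v_{\pi_i}(x_j)=m$, and
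\[
e_p=v_p(x_j)/v_{\pi_i}(x_j)\quad\text{for all }p\in P_i\setminus\{\pi_i\}.
\]
So $\bar x$ is compatible with at most one of the $L_i^{s_i}$ possible values of $q_i$. By independence,
\[
\Pr(\bar x\in H^k)\leq\prod_{i\in I(\bar x)}L_i^{-s_i}.
\]

Now fix a finite set $I\seq J$, and let $C=C_k$. Any $\bar x\in\Omega$ with $I(\bar x)=I$ has its coordinates in the group generated by $S\cup\bigcup_{i\in I}P_i$. By Corollary \ref{cor:ESS}, there are at most $C^{|S|+1}\prod_{i\in I}C^{s_i+1}$ such $\bar x$. Summing over all finite $I\seq J$, the expected number of normalized solutions in $H^k$ is at most
\[
C^{|S|+1}\sum_{I}\prod_{i\in I}C\,(C/L_i)^{s_i}=C^{|S|+1}\prod_{i\in J}\big(1+C\,(C/L_i)^{s_i}\big).
\]
This is finite by \eqref{eq:sum}.
\end{proof}

\begin{example}
Let $p_1<p_2<\ldots$ be the primes. The proposition applies to the generators $q_i=p_{2i-1}p_{2i}^{e_i}$, where $e_i$ is uniform in $[i^2]$.
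\end{example}

\subsection{The main result and its consequences}

To make $\Gamma$ dense, we use larger sets $P_i$ and much smaller exponents.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $s_i=\lceil\log(i+1)\rceil$, and cut the sequence of primes into consecutive blocks $P_1,P_2,\ldots$ with $|P_i|=s_i+1$. Put $N(x)=\lceil(\log x)^2\rceil$. Since $\eta(x)\to 0$, there is a nondecreasing unbounded sequence of positive integers $L_i$ which grows so slowly that
\[
L_{N(x)}\leq\min\Big\{\log\log x,\ \frac{1}{20\,\eta(x)}\Big\}
\]
for all large $x$. Condition \eqref{eq:sum} holds, because $(C/L_i)^{s_i}\leq i^{-2}$ as soon as $L_i\geq e^2C$. So Proposition \ref{prop:random} gives pairwise coprime integers $q_i\geq 2$, generating a monoid $\Gamma$, such that $\Delta\Gamma$ has the Mann property for every finitely generated $\Delta$. A finite union of monoids of the form $\Delta\Gamma$ is contained in another one. Thus $(b)$ and $(c)$ follow from Theorem \ref{thm:mann}.

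For $(a)$, let $x$ be large and $N=N(x)$. The set $P_1\cup\ldots\cup P_N$ consists of the first $O(N\log N)$ primes, and these are at most $N^2$ by Chebyshev's estimate. Since $\log N=(2+o(1))\log\log x$, for all $i\leq N$ we have
\[
\log q_i\leq (s_N+1)L_N\cdot 2\log N\leq 10L_N(\log\log x)^2.
\]
Let $w$ be the integer part of $\log x/(10L_N(\log\log x)^2)$. Then
\[
\frac{\log x}{20L_N(\log\log x)^2}\leq w\leq\log x.
\]
The products of $w$ distinct integers from $q_1,\ldots,q_N$ are distinct and at most $x$. Their number is $\binom{N}{w}\geq(N/w)^w\geq(\log x)^w$. Therefore
\[
\log|\Gamma\cap[x]|\geq w\log\log x\geq\frac{\log x}{20L_N\log\log x}\geq\frac{\eta(x)\log x}{\log\log x}.\qedhere
\]
\end{proof}

In \cite[Question 3.18]{CoMS}, Conant asks about superstability and $U$-rank for $\cZ(q^\N)_{q\geq 2}$ and $\cZ(\Gamma_n)_{n\geq 1}$, where $\Gamma_n$ is generated by the first $n$ primes. He also asks whether the expansion by all finitely generated monoids is stable. Superstability of the first structure is proved in \cite{HRW}, and stability of the last follows from \cite{CDHJR}. Theorem \ref{thm:mann} and Corollary \ref{cor:ESS} settle the whole question.

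\begin{corollary}\label{cor:question}
Let $\cA$ be any nonempty family of infinite sets, each contained in some finitely generated monoid. Then $\cZ(\cA)$ is superstable of $U$-rank $\omega$. In particular, this holds for all three structures above.
\end{corollary}

\section{Monoids without the Mann property}\label{sec:converse}

We now determine exactly which monoids satisfy the conclusion of Conant's theorem.

\begin{theorem}\label{thm:char}
For a monoid $\Gamma\neq\{1\}$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\Gamma$ has the Mann property.
\item $\cZ(A)$ is superstable of $U$-rank $\omega$ for every infinite $A\seq\Gamma$.
\item $\cZ(A)$ is stable for every $A\seq\Gamma$.
\item There is no $A\seq\Gamma$ such that $\cZ(A)$ has both the strict order property and $\mathrm{TP}_2$.
\end{enumerate}
\end{theorem}

The idea is that if $\bar u$ and $\bar v$ are solutions of \eqref{eq:main}, then so is every row and every column of the matrix $(u_iv_j)$. An entry of this matrix can therefore serve as an edge between $\bar u$ and $\bar v$. We must first rule out accidental solutions among the entries.

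\subsection{Solutions in general position}

Fix a monoid $\Gamma$ and an equation \eqref{eq:main} with infinitely many solutions in $\Gamma^k$ up to scaling. Let $S$ be the infinite set of tuples $\bar a/a_1$, where $\bar a\in\Gamma^k$ is a solution. After renumbering $x_2,\ldots,x_k$, the second coordinate takes infinitely many values on $S$. It is therefore nonconstant on some irreducible component $V$ of the Zariski closure of $S$ in $\C^k$. Replace $S$ by $S\cap V$, which is Zariski dense in $V$. Fix $\bar s\in S$, and fix $m\in\Gamma$ larger than every number $s_is_j/(s_{i'}s_{j'})$ with $i,j,i',j'\in[k]$. In particular, $m\geq 2$.

\begin{lemma}\label{lem:generic}
For every $n\geq 1$ there are $\bar u^1,\ldots,\bar u^n,\bar v^1,\ldots,\bar v^n\in S$ such that the following hold, where $\lambda_\alpha=u^\alpha_2$ and $\mu_\beta=v^\beta_2$.
\begin{enumerate}[$(a)$]
\item The $\lambda_\alpha$ are pairwise distinct, and so are the $\mu_\beta$.
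\item For any indices, if $\sum_{l=1}^kc_l\lambda_{\alpha_l}v^{\beta_l}_{j_l}\de 0$ then $\alpha_1=\ldots=\alpha_k$, and if $\sum_{l=1}^kc_lu^{\alpha_l}_{i_l}\mu_{\beta_l}\de 0$ then $\beta_1=\ldots=\beta_k$.
\item No quotient of two numbers of the form $u^\alpha_iv^\beta_j$ lies in $\{m,m^2,\ldots,m^{10}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
View $u^\alpha_i$ and $v^\beta_j$ as regular functions on the irreducible variety $V^{2n}$, in which $S^{2n}$ is Zariski dense. There are finitely many ways for the conditions to fail. It is enough to show that each one occurs only within the zero set of some nonzero regular function.

For $(a)$, the functions $\lambda_\alpha-\lambda_{\alpha'}$ and $\mu_\beta-\mu_{\beta'}$ are nonzero when the indices differ, since the second coordinate is nonconstant on $V$. For $(c)$, the function $u^\alpha_iv^\beta_j-m^eu^{\alpha'}_{i'}v^{\beta'}_{j'}$ does not vanish at $(\bar s,\ldots,\bar s)$ when $e\geq 1$.

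For the first half of $(b)$, fix indices with $\alpha_1,\ldots,\alpha_k$ not all equal. Write the sum as
\[
F=\sum_\alpha\lambda_\alpha F_\alpha,\qquad\text{where}\qquad F_\alpha=\sum_{l:\,\alpha_l=\alpha}c_lv^{\beta_l}_{j_l}.
\]
If $F$ is a nonzero function, we are done. Suppose $F$ is identically zero. Varying $\bar u^{\alpha_1}$ while fixing all other tuples shows that $F_{\alpha_1}$ is identically zero. Then the proper subsum $\lambda_{\alpha_1}F_{\alpha_1}$ always vanishes, so this failure never occurs. The second half of $(b)$ is symmetric.
\end{proof}

\subsection{Defining graphs}

Enumerate as $(n_t,E_t)_{t\geq 1}$ all pairs $(n,E)$ with $n\geq 1$ and $E\seq[n]\times[n]$. View each pair as a bipartite graph on two copies of $[n]$, and let $\mathbb G$ be the disjoint union of these graphs.

\begin{proposition}\label{prop:graph}
If a monoid $\Gamma$ does not have the Mann property, then there is $A\seq\Gamma$ such that a copy of $\mathbb G$ is definable in $\cZ(A)$.
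\end{proposition}
\begin{proof}
We keep the notation above. For each $t$, apply Lemma \ref{lem:generic} with $n=n_t$; we suppress the dependence of the resulting tuples on $t$. Each of the $2n_t$ tuples has the form $\bar a/a_1$ with $\bar a\in\Gamma^k$. If $d_t$ is the product of these $2n_t$ denominators, then $d_tu^\alpha_iv^\beta_j\in\Gamma$ for all indices. Recursively choose $\gamma_t\in\Gamma$, and set $g_t=\gamma_td_t$ and
\[
B_t=\{g_tu^\alpha_iv^\beta_j:\alpha,\beta\in[n_t],\ i,j\in[k]\}\seq\gamma_t\Gamma,
\]
in such a way that $\gamma_t>(m^{10}+\sum_l|c_l|)\,b$ for every $b\in B_1\cup\ldots\cup B_{t-1}$. Let $B=\bigcup_tB_t$.

Every solution of \eqref{eq:main} in $B^k$ lies in a single $B_t^k$. Indeed, let $B_t$ be the last block that it meets. The terms from $B_t$ add up to a multiple of $\gamma_t$, while the sum of the other terms has absolute value less than $\gamma_t$. So both subsums vanish, and there can be no other terms.

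Recall that $u_1^\alpha=v_1^\beta=1$. Define $A_1,\ldots,A_5\seq B$ by
\begin{gather*}
A_1\cap B_t=\{g_t\lambda_\alpha\},\qquad A_2\cap B_t=\{g_t\mu_\beta\},\qquad A_3\cap B_t=\{g_t\lambda_\alpha\mu_\beta:(\alpha,\beta)\in E_t\},\\
A_4\cap B_t=\{g_t\lambda_\alpha v^\beta_j\},\qquad A_5\cap B_t=\{g_tu^\alpha_i\mu_\beta\},
\end{gather*}
where unrestricted indices take all possible values. For $r\in\{4,5\}$, let $\psi_r(x,z)$ say that there are $y_3,\ldots,y_k\in A_r$ with $c_1x+c_2z+c_3y_3+\ldots+c_ky_k\de 0$. Let $\theta(x,y)$ be the formula
\[
x\in A_1\wedge y\in A_2\wedge\exists z\in A_3\,\big(\psi_4(x,z)\wedge\psi_5(y,z)\big).
\]

We claim that $\theta(x,y)$ holds if and only if $(x,y)=(g_t\lambda_\alpha,g_t\mu_\beta)$ for some $t$ and some $(\alpha,\beta)\in E_t$. Given such a pair, take $z=g_t\lambda_\alpha\mu_\beta$. The solutions $g_t\lambda_\alpha\bar v^\beta$ and $g_t\mu_\beta\bar u^\alpha$ witness $\psi_4(x,z)$ and $\psi_5(y,z)$. Conversely, suppose $\theta(x,y)$ holds. Then $x$, $y$, and all witnesses lie in one block $B_t$. Write $x=g_t\lambda_\alpha$, $y=g_t\mu_\beta$, and $z=g_t\lambda_{\alpha'}\mu_{\beta'}$ with $(\alpha',\beta')\in E_t$. Since $x=g_t\lambda_\alpha v^1_1$ and $z=g_t\lambda_{\alpha'}v^{\beta'}_2$, Lemma \ref{lem:generic}$(b)$ applied to $\psi_4(x,z)$ gives $\alpha=\alpha'$. In the same way, $\psi_5(y,z)$ gives $\beta=\beta'$. This proves the claim. By Lemma \ref{lem:generic}$(a)$, the bipartite graph $(A_1,A_2,\theta)$ is a copy of $\mathbb G$.

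It remains to recover the five predicates from one. Let
\[
A=B\cup mA_1\cup m^2A_2\cup\ldots\cup m^5A_5\seq\Gamma.
\]
By Lemma \ref{lem:generic}$(c)$ and the choice of $\gamma_t$, if $b,b'\in B$ and $0\leq e,e'\leq 10$, then $m^eb=m^{e'}b'$ implies $e=e'$ and $b=b'$. It follows that
\[
B=A\setminus(mA\cup\ldots\cup m^5A)\qquad\text{and}\qquad A_r=\{x\in B:m^rx\in A\}
\]
for $r\in[5]$. So $\theta$ is definable in $\cZ(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem \ref{thm:mann} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)\Rightarrow(iv)$ is clear. Suppose $(i)$ fails, and take $A$ and $\theta$ from Proposition \ref{prop:graph}. The half graphs in $\mathbb G$ give arbitrarily long strictly increasing chains of sets $\theta(\Z,b)$, so $\theta$ has the strict order property. Also, for each $N$, some $(n_t,E_t)$ has vertices $a_f$ (for $f\colon[N]\to[N]$) and $b_{i,j}$ (for $i,j\in[N]$) such that the neighbors of $b_{i,j}$ are exactly the $a_f$ with $f(i)=j$. So $\theta$ has $\mathrm{TP}_2$, and $(iv)$ fails.
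\end{proof}

\begin{example}\label{ex:fermat}
Let $\Gamma$ be generated by $2$ and any infinite set of Fermat numbers $2^{2^n}+1$. These generators are pairwise coprime, and they can be made to grow as fast as we like. But $x_1+x_2-x_3\de 0$ has infinitely many normalized solutions in $\Gamma$. So $\cZ(A)$ is unstable for some $A\seq\Gamma$.
\end{example}

\section{Monoids of polynomial growth}\label{sec:poly}

This section gives the upper bound that accompanies Theorem \ref{thm:dense}.

\begin{theorem}\label{thm:poly}
If $\Gamma$ is a monoid and $\cZ(\Gamma)$ is stable, then $|\Gamma\cap[x]|=x^{o(1)}$.
\end{theorem}

We show that polynomial growth produces long arithmetic progressions in a fixed sumset of $\Gamma$, and then that such progressions are incompatible with stability.

\subsection{Progressions in sumsets}

\begin{proposition}\label{prop:AP}
Let $\Gamma$ be a monoid and $0<\epsilon\leq 1$. If $|\Gamma\cap[X]|\geq X^\epsilon$ for infinitely many integers $X$, then some $\Sigma_h(\Gamma)$ contains arbitrarily long arithmetic progressions.
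\end{proposition}

Write $R_h=\Sigma_h(\pm\Gamma)$. Since $\Gamma$ is closed under multiplication, the product of an element of $R_h$ and an element of $R_{h'}$ lies in $R_{hh'}$. The same is true of the sets $\Sigma_h(\Gamma)$.

The first lemma adapts the quotient set argument from sum-product theory in prime fields (see \cite{BKT} and \cite{GK}).

\begin{lemma}\label{lem:quot}
For each $\epsilon>0$ there is $h$ such that, if $X\geq 2$ and $|\Gamma\cap[X]|\geq X^\epsilon$, then every $z\in[X]$ is a quotient of two elements of $R_h$.
\end{lemma}
\begin{proof}
Let $h_0=1$ and $h_{j+1}=6h_j^2$. Starting from $B_0=\Gamma\cap[X]$ and $b_0=1$, we build sets $B_j$ and nonzero integers $b_j$ with
\[
B_j\seq[X(X+1)^j],\qquad |B_j|=|B_0|^{2^j},\qquad b_jB_j\seq R_{h_j}.
\]
If every $z\in[X]$ is a quotient of two elements of $B_j-B_j$, then we stop, and the conclusion holds with $h=2h_j$.

Otherwise, let $z\in[X]$ be the least exception. Then $z\geq 2$, because $|B_j|\geq 2$. So $z-1=u/v$ with $u,v\in B_j-B_j$ and $v\neq 0$. Set $B_{j+1}=B_j+zB_j$ and $b_{j+1}=b_j^2v$. By the choice of $z$, the sums $x+zy$ with $x,y\in B_j$ are all distinct. Moreover,
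\[
b_{j+1}(x+zy)=(b_jv)(b_jx)+(b_jv+b_ju)(b_jy)\in R_{h_{j+1}}.
\]
So the construction continues. At each stage we have $X^{\epsilon 2^j}\leq|B_j|\leq X^{2j+1}$, and hence it stops after a number of steps bounded in terms of $\epsilon$.
\end{proof}

The second lemma is a discrete form of the random projection argument that Edgar and Miller \cite{EdMi} use for Borel subrings of $\R$.

\begin{lemma}\label{lem:proj}
Let $0<\beta\leq 1$ and $n=\lceil 3/\beta\rceil$. Suppose $A\seq[Y]$ is nonempty and
\begin{equation}\label{eq:frostman}
|A\cap P|\leq|A|\,(|P|/Y)^\beta\quad\text{for every finite arithmetic progression $P\seq\Z$.}
\end{equation}
Then there are $z_1,\ldots,z_n\in[Y]$ such that $|z_1A+\ldots+z_nA|\geq Y^2/(8^n+1)$.
\end{lemma}
\begin{proof}
Choose $\bar z\in[Y]^n$ and $\bar a,\bar a'\in A^n$ independently and uniformly, and let $\bar w=\bar a-\bar a'$. It is enough to prove that
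\[
\Pr(\bar z\cdot\bar w=0)\leq(8^n+1)/Y^2.
\]
Indeed, the same bound then holds for some fixed $\bar z$, and the Cauchy--Schwarz inequality gives the result.

Applying \eqref{eq:frostman} to a singleton gives $|A|\geq Y^\beta$, so $\Pr(\bar w=0)=|A|^{-n}\leq Y^{-3}$. For $\bar w\neq 0$, let $g=\gcd(w_1,\ldots,w_n)$ and $H=\max_i|w_i|/g$. Note that $gH<Y$.

First fix $\bar w\neq 0$, say with $|w_n|=gH$. If $\bar z\cdot\bar w=0$, then $\sum_{i<n}z_iw_i/g\equiv 0\pmod H$. The integers $w_1/g,\ldots,w_{n-1}/g,H$ have no common factor, so this congruence has $H^{n-2}$ solutions modulo $H$. Each of them is attained by $(z_1,\ldots,z_{n-1})$ with probability at most $(2/H)^{n-1}$. Given these coordinates, there is at most one possible $z_n$. So, for this $\bar w$, the probability that $\bar z\cdot\bar w=0$ is at most $2^{n-1}/(HY)$.

Next let $\ell\leq Y$ be a power of $2$. If $\bar w\neq 0$ and $\ell\leq H<2\ell$, then $g\leq Y/\ell$, and each $a_i$ lies in the progression $\{a_i'+gt:|t|<2\ell\}$. Taking a union bound over $g$ and using \eqref{eq:frostman}, this event has probability at most
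\[
(Y/\ell)(4\ell/Y)^{\beta n}\leq 4^n(\ell/Y)^2.
\]
Summing over $\ell$, and using $\sum_\ell\ell<2Y$, we obtain
\[
\Pr(\bar z\cdot\bar w=0)\leq\frac{1}{Y^3}+\sum_\ell\frac{2^{n-1}}{\ell Y}\cdot\frac{4^n\ell^2}{Y^2}\leq\frac{8^n+1}{Y^2}.\qedhere
\]
\end{proof}

These two lemmas lead to progressions in a set $R_h$. To remove the minus signs, we work with a subset of $\Gamma$ that has a reflection inside a sumset of $\Gamma$.

\begin{proof}[Proof of Proposition \ref{prop:AP}]
Let $m=\lceil 3/\epsilon\rceil$, $\beta=\epsilon/4$, and $n=\lceil 3/\beta\rceil$, and take $h$ from Lemma \ref{lem:quot}. Let $X$ be large, with $|\Gamma\cap[X]|\geq X^\epsilon$.

By pigeonhole, some integer $s$ is the sum of the entries of at least $X^{\epsilon m}/(mX)$ of the $m$-tuples from $\Gamma\cap[X]$. Let $B$ be the set of all entries of these tuples. Then
\[
B\seq\Gamma\cap[X],\qquad s-B\seq\Sigma_{m-1}(\Gamma),\qquad |B|\geq X^\epsilon(mX)^{-1/m}\geq X^{\epsilon/2}.
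\]
Choose a nonempty arithmetic progression $P\seq[X]$ that maximizes $|B\cap P|/|P|^\beta$. Write $P=\{c+dt:t\in[Y]\}$ with $d\geq 1$, and let $A=\{t\in[Y]:c+dt\in B\}$. By maximality, $A$ satisfies \eqref{eq:frostman}. Comparing $P$ with $[X]$ gives $X\geq Y\geq|A|\geq X^{\epsilon/4}$. By Lemma \ref{lem:proj}, there are $z_1,\ldots,z_n\in[X]$ such that
\[
K=z_1A+\ldots+z_nA
\]
has density at least $1/(n(8^n+1))$ in $[nY^2]$.

By Lemma \ref{lem:quot}, $z_i=u_i/v_i$ with $u_i,v_i\in R_h$ and $v_i\neq 0$. Let $v=v_1\cdots v_n$. Then $vz_i\in R_{h^n}$, so $vz_i=y_i-y_i'$ for some $y_i,y_i'\in\Sigma_{h^n}(\Gamma)$. Given $t_1,\ldots,t_n\in A$, let $x_i=c+dt_i\in B$. Then
\[
\sum_{i=1}^n\big(y_ix_i+y_i'(s-x_i)\big)=\sum_{i=1}^n(sy_i'+cvz_i)+vd\sum_{i=1}^nz_it_i.
\]
The left side lies in $\Sigma_{nmh^n}(\Gamma)$, and the first sum on the right does not depend on $t_1,\ldots,t_n$. So $\Sigma_{nmh^n}(\Gamma)$ contains a translate of $vdK$, and $vd\neq 0$.

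The integers $n$, $m$, and $h$ depend only on $\epsilon$, while $Y\to\infty$ as $X\to\infty$. By Szemer\'edi's theorem \cite{Sz}, the sets $K$ contain arbitrarily long arithmetic progressions. Hence so does $\Sigma_{nmh^n}(\Gamma)$.
\end{proof}

\subsection{Progressions and instability}

Conant \cite[Theorem 8.8]{CoSS} showed that if $D\seq\N$ and $\cZ(D)$ is stable, then $D$ has upper Banach density $0$. We need a version in which the common difference of the progression may vary. It uses two standard properties of a stable formula $\varphi$ (see \cite[Chapter 1]{Pi}): over any model, the space of complete $\varphi$-types is scattered, and each such type is definable.

\begin{lemma}\label{lem:unstable}
If $D\seq\N$ contains arbitrarily long arithmetic progressions, then $\cZ(D)$ is unstable.
\end{lemma}
\begin{proof}
Let $\varphi(x;y)$ be the formula $x-y\in D$, and suppose that it is stable. By compactness, there is an elementary extension $(N,+,<,D^*)$ of $(\Z,+,<,D)$, with elements $b$, $c$, and $d>0$, such that $c+jd\in D^*$ and $c+jd<b$ for all $j\in\Z$.

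Identify a complete $\varphi$-type $p$ over $N$ with the set $\{y\in N:\varphi(x;y)\in p\}$, viewed as a point of the product space $2^N$. The type of $c+jd$ is then
\[
E_j=\{y\in N:c+jd-y\in D^*\}.
\]
Let $\Omega$ be the closure of $\{E_j:j\in\Z\}$. Each $E_j$ contains $0$ and, as $D\seq\N$, is bounded above by $b$. These are closed conditions, so they hold for every $E\in\Omega$.

Since $E_j+d=E_{j+1}$, translation by $d$ is a homeomorphism of $\Omega$. The space $\Omega$ is compact and scattered, so its last nonempty Cantor--Bendixson derivative is finite. Translation by $d$ permutes this finite set. Hence $E+nd=E$ for some $E\in\Omega$ and some $n\geq 1$. But $E$ is definable, nonempty, and bounded above, so it has a largest element because $N$ is an elementary extension of $\Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
If $|\Gamma\cap[x]|$ is not $x^{o(1)}$, then Proposition \ref{prop:AP} gives $h$ such that $\Sigma_h(\Gamma)\seq\N$ contains arbitrarily long arithmetic progressions. This set is definable in $\cZ(\Gamma)$, which is therefore unstable by Lemma \ref{lem:unstable}.
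\end{proof}

We close with three questions that our methods do not answer. For the first, note that Proposition \ref{prop:random} needs each generator to have at least two prime factors.

\begin{question}
Is there an infinite set of primes that generates a monoid with the Mann property? Given $\eta(x)\to 0$, is there a monoid with the Mann property that has at least $x^{\eta(x)}$ elements below $x$ for all large $x$? Is there a monoid $\Gamma$ without the Mann property such that $\cZ(\Gamma)$ itself is stable?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKT} J. Bourgain, N. Katz, and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{CoMS} G. Conant, \emph{Multiplicative structure in stable expansions of the group of integers}, Illinois J. Math. \textbf{62} (2018), 341--364; arXiv:1704.00105.

\bibitem{CoSS} G. Conant, \emph{Stability and sparsity in sets of natural numbers}, Israel J. Math. \textbf{230} (2019), 471--508.

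\bibitem{CDHJR} G. Conant, C. d'Elb\'ee, Y. Halevi, L. Jimenez, and S. Rideau-Kikuchi, \emph{Enriching a predicate and tame expansions of the integers}, J. Math. Log. \textbf{25} (2025), 2450011; arXiv:2203.07226.

\bibitem{CoLa} G. Conant and M. C. Laskowski, \emph{Weakly minimal groups with a new predicate}, J. Math. Log. \textbf{20} (2020), 2050011; arXiv:1809.04940.

\bibitem{vdDG} L. van den Dries and A. G\"unayd{\i}n, \emph{The fields of real and complex numbers with a small multiplicative group}, Proc. London Math. Soc. (3) \textbf{93} (2006), 43--81.

\bibitem{EdMi} G. A. Edgar and C. Miller, \emph{Borel subrings of the reals}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1121--1129.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei, and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem{Gi} M. Gioiello, \emph{On U-ranks of superstable expansions of finitely generated Abelian groups}, arXiv:2611.41183 (2026).

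\bibitem{GK} A. A. Glibichuk and S. V. Konyagin, \emph{Additive properties of product sets in fields of prime order}, arXiv:math/0702729 (2007).

\bibitem{HRW} P. Hieronymi, M. Reitmeir, and X. Wang, \emph{Axiomatizations of Presburger arithmetic with predicates for powers}, arXiv:2602.19602 (2026).

\bibitem{LaPo} Q. Lambotte and F. Point, \emph{On expansions of $(\mathbf Z,+,0)$}, Ann. Pure Appl. Logic \textbf{171} (2020), 102809; preprint arXiv:1702.04795.

\bibitem{MoSc} R. Moosa and T. Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. \textbf{126} (2004), 473--522.

\bibitem{PaSk} D. Palac\'in and R. Sklinos, \emph{On superstable expansions of free abelian groups}, Notre Dame J. Form. Log. \textbf{59} (2018), 157--169.

\bibitem{Pi} A. Pillay, \emph{Geometric stability theory}, Oxford Logic Guides, vol. 32, Oxford University Press, 1996.

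\bibitem{Po} B. Poizat, \emph{Superg\'en\'erix}, J. Algebra \textbf{404} (2014), 240--270.

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\end{document}
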